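\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\cal A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\proof}{\noindent{\bf Proof.~}}
\newcommand{\qed}{~~\mbox{$\Box$}\medskip}

\begin{document}

\title{Canonical minimal resolutions inside the Taylor complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Every monomial ideal of a polynomial ring $S$ over a field $k$ is resolved by the Taylor complex of its generators, and so are many other homogeneous ideals. This resolution requires no choices, but for $m$ generators it has rank $2^m$. Yuzvinsky \cite[Theorem 4.3]{Yu} constructed a minimal resolution inside it. His construction chooses splittings at every element of the lattice $D$ of least common multiples (lcm) of the generators. It is therefore not canonical, and it processes the whole Taylor complex however small the answer is.

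Over $\mathbb Q$ the choices can be removed by Moore--Penrose inverses, as was observed in \cite{EMO,Tc}. For monomial ideals, Eagon, Miller and Ordog \cite{EMO} gave a canonical closed formula in characteristic zero and outside a finite set of primes. These primes come from weighted counts of spanning trees and from torsion, and they depend on the ideal. Tchernev \cite{Tc} reached all characteristics by an iterative construction. At the exceptional primes it averages a large family of splittings with indeterminate weights; in his worked example in seven variables the transcendence degree is 74 in characteristic 2. He proved that a transcendental extension cannot always be avoided, and conjectured the same for toric rings. Noncanonical constructions by recursion over all of $D$ appear in \cite{Ch,ABHMW}.

Here we strengthen Yuzvinsky's theorem in three ways, for all the ideals that it covers. Section 2 shows that these are exactly the ideals whose first syzygies are generated by relations between two generators.

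First, we obtain a canonical closed formula that is valid in every characteristic. Section 3 introduces an explicit operator $L$ on the Taylor complex, depending on one weight for each generator. Our main result (Theorem \ref{kernel}) says that {\it the kernel of $L$ is a minimal resolution}. The weights are indeterminates in general, and in characteristic zero they can all be put equal to 1.

Second, we find the exact range in which no indeterminates are needed. If the $m$ generators have $r$ distinct irreducible factors, a canonical minimal subcomplex exists over the ground field as soon as $\chr k>\min(m,r)$ (Theorem \ref{average}). For all $m,r\geq3$ no other positive characteristic can be allowed (Theorem \ref{sharp}).

Third, we show that a minimal subcomplex can be computed in a number of operations {\it polynomial in the size of the minimal resolution itself} (Theorem \ref{fast}). This holds over every field, and in characteristic zero the output is canonical as well. We know of no earlier bound of this kind for arbitrary monomial ideals.

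In section 6 the same method gives all linear inequalities among the Betti numbers of monomial ideals with $m$ generators: the convex hull of their Betti vectors is a simplex (Theorem \ref{simplex}). Section 7 contains the examples, one of which confirms Tchernev's conjecture on toric rings.

\section{Taylor complex}

Let $S=k[x_1,\ldots,x_n]$. Let $\A=\{Q_1,\ldots,Q_m\}$ consist of nonconstant homogeneous polynomials, none dividing another, and let $I$ be the ideal they generate. After rescaling, the $Q_j$ are products of powers of pairwise nonproportional irreducible polynomials $Y_1,\ldots,Y_r$. For $\sigma\subset[m]=\{1,\ldots,m\}$ let $Q_\sigma$ be the lcm of the $Q_j$ with $j\in\sigma$. The $Q_\sigma$ form a lattice $D$ under divisibility, with least element 1 and atoms $Q_j$. Put
$$A(Q)=\{j\mid Q_j\leq Q\},\qquad A(\sigma)=A(Q_\sigma).$$

Let $K$ be the exterior algebra over $k$ on $e_1,\ldots,e_m$, with its usual basis $e_\sigma$. Let $d$ be the derivation of degree $-1$ with $de_j=1$, so that
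$$de_\sigma=\sum_{i\in\sigma}\epsilon(\sigma,i)e_{\sigma\setminus i},\qquad \epsilon(\sigma,i)=(-1)^{|\{j\in\sigma\mid j<i\}|}.$$
Then $K=\bigoplus_{Q\in D}K(Q)$, where $K(Q)$ is spanned by the $e_\sigma$ with $Q_\sigma=Q$.

We pass from linear spaces to modules by the standard homogenization (cf. \cite{GPW,PV}). For a space $V=\bigoplus_{Q\in D}V(Q)$ put $V(\leq Q)=\bigoplus_{P\leq Q}V(P)$, define $V(<Q)$ similarly, and let
$$\tilde V=\bigoplus_{Q\in D}SQ\otimes V(Q)\subset S\otimes V.$$
A linear map $f:V\to V'$ is {\it filtered} if $fV(\leq Q)\subset V'(\leq Q)$ for all $Q$. In this case $1\otimes f$ restricts to a map $\tilde f:\tilde V\to\tilde V'$ of graded free modules. Under the identification $\tilde V\otimes_Sk=V$, it induces the {\it diagonal part} $f_0$ of $f$, that is, the sum of the components $V(Q)\to V'(Q)$. A filtered endomorphism $f$ is block triangular, so $\tilde f$ is invertible whenever $f_0$ is.

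The {\it Taylor complex} of $\A$ is $(\tilde K,\tilde d)$. We have $H_0(\tilde K)=S/I$ and $\tilde K\otimes_Sk=(K,d_0)$. Every subcomplex $M$ of $(K,d)$ defines the subcomplex
\begin{equation}\label{homog}
\tilde M=\sum_{Q\in D}SQ\otimes\bigl(M\cap K(\leq Q)\bigr)\subset\tilde K.
\end{equation}

Replacing the $Y_i$ by independent variables $y_i$ gives a monomial ideal $I^y$ of $R=k[y_1,\ldots,y_r]$ with the same lattice $D$. We write $V^y$ and $f^y$ for homogenizations over $R$. Thus $K^y$ is the Taylor resolution of $R/I^y$, and $\tilde V=S\otimes_RV^y$. The multigraded maps $V^y\to V'^y$ are exactly the maps $f^y$ with $f$ filtered.

A criterion for the acyclicity of $\tilde K$, in terms of depth and homology of posets, is given in \cite[Theorem 2.4]{Yu}. The rigidity of the Koszul complex gives a shorter one.

\begin{proposition}\label{rigid}
The complex $\tilde K$ is a resolution of $S/I$ if and only if $H_1(\tilde K)=0$, i.e., the relations among the $Q_j$ are generated by those involving only two of them.
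\end{proposition}
\proof
The complex $S\otimes_kK^y$ is a free resolution of $N=S[y]/I^yS[y]$ over $S[y]=S\otimes_kR$. The elements $y_i-Y_i$ form a regular sequence in $S[y]$ with quotient $S$. Hence $H_p(\tilde K)={\rm Tor}^{S[y]}_p(N,S)$ is the $p$-th Koszul homology of this sequence on $N$. With $\deg y_i=\deg Y_i$, the module $N$ is graded and the sequence is homogeneous of positive degrees. In this situation the vanishing of the first Koszul homology implies that of all the higher ones \cite[Theorem 16.5]{Ma}. The converse is clear.
\qed

From now on we assume that $H_1(\tilde K)=0$. This always holds for monomials.

An isomorphism $D\to D'$ of the lattices of two systems is a bijection on atoms. It therefore induces an isomorphism $K\to K'$ of algebras that respects $d$ and the decompositions.

\begin{definition}
A rule assigning to $\A$ a subcomplex $M\subset K$, and hence $\tilde M\subset\tilde K$, is canonical if every such isomorphism takes $M$ to $M'$. If the rule uses indeterminates attached to the generators, they are permuted together with the generators.
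\end{definition}

In particular, for a monomial ideal a canonical $\tilde M$ is stable under every permutation of the variables that preserves the ideal.

\section{Multiplication}

In this section we use the product in $K$ to define a second differential. Call $t_1,\ldots,t_m\in k$ {\it admissible weights} if either

(a) they are algebraically independent over the prime field, or

(b) $\chr k=0$ and $t_1=\cdots=t_m=1$.

\noindent Case (a) can always be arranged by replacing $k$ with $k(t_1,\ldots,t_m)$. This affects neither $D$ nor the acyclicity of $\tilde K$.

\begin{definition}
The operators $\delta$ and $L$ on $K$ are given by
$$\delta e_\sigma=\Bigl(\sum_{j\in A(\sigma)}t_je_j\Bigr)e_\sigma,\qquad L=d\delta+\delta d.$$
\end{definition}

The operator $\delta$ preserves each $K(Q)$ and acts there as multiplication by a single element of degree one. Hence $\delta^2=0$, and $L$ commutes with both $d$ and $\delta$. Moreover $L$ is filtered, with diagonal part $L_0=d_0\delta+\delta d_0$. The Leibniz rule gives
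\begin{equation}\label{formula}
Le_\sigma=\Bigl(\sum_{j\in A(\sigma)}t_j\Bigr)e_\sigma-\sum_{i\in\sigma}\epsilon(\sigma,i)\sum_{j\in A(\sigma)\setminus A(\sigma\setminus i)}t_j\,e_je_{\sigma\setminus i}.
\end{equation}

Let $F\subset k$ be the subfield generated by the weights, let $K_F$ be the $F$-span of the $e_\sigma$, and put $t_\sigma=\prod_{j\in\sigma}t_j$. Give $K_F$ the symmetric bilinear form for which the $e_\sigma$ are orthogonal and $\langle e_\sigma,e_\sigma\rangle=1/t_\sigma$. The next lemma is the classical anisotropy of the generic Pfister form. Anisotropy over a field of rational functions was used as a substitute for positivity, in the theory of face rings, by Papadakis and Petrotou \cite{PP}.

\begin{lemma}\label{aniso}
For admissible weights, $\langle v,v\rangle\neq0$ for every nonzero $v\in K_F$.
\end{lemma}
\proof
In case (b) we have $F=\mathbb Q$ and the form is positive definite. In case (a), after rescaling $v$, we can write $v=\sum c_\sigma t_\sigma e_\sigma$ with polynomials $c_\sigma$ in the weights. Then $\langle v,v\rangle=\sum t_\sigma c_\sigma^2$. Fix a monomial order. If $c_\sigma\neq0$, the exponent of $t_j$ in the leading monomial of $t_\sigma c_\sigma^2$ is odd exactly when $j\in\sigma$. These leading monomials are therefore distinct, and the largest one does not cancel.
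\qed

\begin{lemma}\label{hodge}
For admissible weights, $L_0$ is bijective on $\delta K$, and $\ker L_0\subset\ker d_0$.
\end{lemma}
\proof
Both statements are preserved by field extension, so we work in $K_F$. Let $j\notin\sigma$ and $\tau=\sigma\cup j$. The condition $j\in A(\sigma)$ is equivalent to $Q_\tau=Q_\sigma$. If it holds, then
$$\langle\delta e_\sigma,e_\tau\rangle=\epsilon(\tau,j)t_j/t_\tau=\epsilon(\tau,j)/t_\sigma=\langle e_\sigma,d_0e_\tau\rangle.$$
For all other pairs $\sigma,\tau$ both sides vanish. Thus $\delta$ and $d_0$ are adjoint.

If $d_0\delta v=0$ then $\langle\delta v,\delta v\rangle=0$, whence $\delta v=0$ by Lemma \ref{aniso}. So $d_0$ is injective on the image of $\delta$. In the same way $\delta$ is injective on the image of $d_0$. On the image of $\delta$ we have $L_0=\delta d_0$, which is therefore injective and hence bijective.

Finally let $L_0v=0$. Then $L_0\delta v=\delta L_0v=0$, so $\delta v=0$. Hence $\delta d_0v=0$, and so $d_0v=0$.
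\qed

\section{Minimal resolution}

We can now prove the main result. It involves no choice of cycles or splittings. The matrix of $\tilde L$ is read off from \eqref{formula} by multiplying the coefficient of $e_\tau$ in $Le_\sigma$ by $Q_\sigma/Q_\tau$.

\begin{theorem}\label{kernel}
In any characteristic and for admissible weights, the subcomplex $\ker\tilde L$ of the Taylor complex is a canonical minimal free resolution of $S/I$. If $\det(\lambda-L_0)=\lambda^b\chi(\lambda)$ with $\chi(0)\neq0$, then $\chi(\tilde L)/\chi(0)$ is a chain projection of $\tilde K$ onto it.
\end{theorem}
\proof
Put $U=\delta K=\bigoplus_Q\delta K(Q)$, so that $\tilde U=\tilde\delta\tilde K$. The operator $L$ restricts to a filtered endomorphism of $U$. Its diagonal part is invertible by Lemma \ref{hodge}, so $\tilde L$ is bijective on $\tilde U$.

On $\tilde U$ we have $\tilde\delta=0$ and $\tilde L=\tilde\delta\tilde d$. It follows that $\tilde d$ is injective on $\tilde U$ and that $\tilde U\cap\tilde d\tilde U=0$. Thus $W=\tilde U\oplus\tilde d\tilde U$ is an exact subcomplex of free modules. Since $\tilde L$ commutes with $\tilde d$, it is bijective on $W$. By the definition of $L$ we also have $\tilde L\tilde K\subset W$. Hence
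$$\tilde K=\ker\tilde L\oplus W$$
as complexes of graded modules. Graded direct summands of free $S$-modules are free, so $\ker\tilde L$ is a free resolution of $S/I$.

Being a direct summand, $(\ker\tilde L)\otimes_Sk$ embeds in $(K,d_0)$, and it is annihilated by $L_0$. By Lemma \ref{hodge} its differential is zero. This is minimality.

By triangularity, $\tilde L$ and $L_0$ have the same characteristic polynomial. Therefore $\chi$ is the characteristic polynomial of $\tilde L$ on $W$. By the Cayley--Hamilton theorem $\chi(\tilde L)/\chi(0)$ is zero on $W$, and it is the identity on $\ker\tilde L$. This projection is the homogenization of a filtered projection of $K$ onto $M=\ker L$, so $\ker\tilde L$ is the complex $\tilde M$ of \eqref{homog}. The definition of $L$ uses only $d$, the product, the sets $A(Q)$ and the weights. Hence $M$ is canonical.
\qed

\begin{remark}\rm
The equation $Lv=0$ is equivalent to $\delta v=\delta dv=0$. So $\ker L$ is the complex that the procedure of \cite{Yu} produces from the splittings that are orthogonal for our form. In case (b) these are the Moore--Penrose splittings of \cite{EMO,Tc}. The device of taking the kernel of $d\delta+\delta d$, for an operator $\delta$ adapted only to the leading part of $d$, comes from the theory of Bernstein--Gelfand--Gelfand sequences (see \cite{CD}). The kernel depends only on the ratios of the weights, so transcendence degree $m-1$ always suffices.
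\end{remark}

{\bf Example 4.1.} Let $\A=\{yz,xz,xy\}$. Then $L=0$ on $K_0$ and $K_1$, and $L$ is multiplication by $t_1+t_2+t_3$ on $K_3$. In degree two the kernel is
$$\{c_1e_2e_3+c_2e_3e_1+c_3e_1e_2\mid t_1c_1+t_2c_2+t_3c_3=0\}.$$
The Betti numbers are $1,3,2$. In characteristic 3 the weights cannot be put equal to 1.

\section{Minimal resolution over the ground field}

In this section $k$ is arbitrary and is not extended. We build a complex by killing cycles and embed it in $K$ by taking cones. Recursions of this kind appear in \cite{Ch,ABHMW}. What we add is control of the cost and of the choices.

Put $M_0=M_0(1)=k$, with $d=0$ on it. Suppose that $M_p=\bigoplus_QM_p(Q)$ and $d:M_p\to M_{p-1}$ are defined. For $Q\neq1$ let
$$Z_p(Q)=\ker d\cap M_p(\leq Q),\qquad B_p(Q)=\sum_{1<P<Q}Z_p(P).$$
Choose a complement $N_p(Q)$ of $B_p(Q)$ in $Z_p(Q)$. Let $M_{p+1}(Q)$ be a copy of $N_p(Q)$, with $d$ its inclusion in $M_p$, and put $M_{p+1}(1)=0$.

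Choose also, for each $Q\neq1$, an element $a_Q\in K_1(\leq Q)$ with $da_Q=1$. Define $\iota:M\to K$ by $\iota(1)=1$ and
\begin{equation}\label{cone}
\iota(u)=a_Q\,\iota(du)\qquad\text{for }u\in M_{p+1}(Q).
\end{equation}

\begin{lemma}\label{cones}
For any choice of the $N_p(Q)$ and $a_Q$ the following hold.

(i) $M(\leq Q)$ is exact for $Q\neq1$, and $dM(Q)\subset M(<Q)$.

(ii) $\iota$ is a filtered chain map, and there is a filtered chain map $\rho:K\to M$ with $\rho\iota=1$.

(iii) $\tilde M$ is a minimal resolution of $S/I$, and $\tilde\iota$ maps it isomorphically onto the subcomplex of $\tilde K$ defined by $\iota M$.
\end{lemma}
\proof
(i) Induction on $Q$ gives
\begin{equation}\label{bound}
dM_{p+1}(<Q)=B_p(Q),\qquad dM_{p+1}(\leq Q)=Z_p(Q),
\end{equation}
which proves exactness. Let $p\geq1$ and let $u$ be the component in $M_p(Q)$ of an element of $Z_p(Q)$. Then $du\in N_{p-1}(Q)\cap B_{p-1}(Q)=0$, so $u=0$. Thus $Z_p(Q)\subset M_p(<Q)$. This inclusion is obvious for $p=0$, and (i) follows.

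(ii) By induction on $p$, the map $\iota$ is filtered and
$$d\iota(u)=\iota(du)-a_Q\,d\iota(du)=\iota(du).$$
The component of $M^y$ in the multidegree of a monomial is $M(\leq Q)$, where $Q$ is the lcm of the generators dividing that monomial. By (i), $M^y$ is a minimal free resolution of $R/I^y$. The map $\iota^y$ lifts the identity of $R/I^y$, so it is a multigraded homotopy equivalence. Composing it with a homotopy inverse gives an automorphism of $M^y$, by minimality. Hence $\iota^y$ has a multigraded left inverse $\rho^y$.

(iii) Applying $S\otimes_R-$ shows that $\tilde\iota$ is a split injective homotopy equivalence. Minimality follows from (i). Since $\rho$ is filtered, $\iota M\cap K(\leq Q)=\iota M(\leq Q)$, which identifies the image.
\qed

Put $b_p(Q)=\dim M_p(Q)$. The numbers $b_p=\sum_Qb_p(Q)$ are the Betti numbers of $S/I$. For $j\in[m]$ define $h_j:M_p\to M_{p+1}$ by $h_ju=\rho(e_j\,\iota u)$. Then
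\begin{equation}\label{homotopy}
dh_j+h_jd=1,\qquad h_jM(P)\subset M(\leq P\vee Q_j).
\end{equation}

The next lemma is a numerical form of a known restriction on the degrees of syzygies; see \cite{HS} for total degrees and \cite[Theorem 1.2]{ABHMW} for lattices. The argument is that of \cite[Proposition 3.4]{Ka}.

\begin{lemma}\label{join}
If $j\in A(Q)$, then $b_{p+1}(Q)\leq\sum b_p(P)$, where the sum is over all $P<Q$ with $P\vee Q_j=Q$.
\end{lemma}
\proof
Let $u\in M_{p+1}(Q)$. Then $h_ju\in M(\leq Q)$, so $dh_ju\in M(<Q)$. By \eqref{homotopy}, $u$ is the $Q$-component of $h_jdu$. Now $du\in M_p(<Q)$, and $h_jM_p(P)$ with $P<Q$ has a nonzero $Q$-component only if $P\vee Q_j=Q$. So the sum of these spaces $M_p(P)$ maps onto $M_{p+1}(Q)$.
\qed

\begin{theorem}\label{fast}
Let the $Q_j$ be given by their exponent vectors with respect to $Y_1,\ldots,Y_r$. Let $s\geq1$ and $\beta=b_0+\cdots+b_s$. A minimal resolution of $S/I$ up to homological degree $s$, together with its embedding in $\tilde K$ in the form \eqref{cone}, can be computed with $O(m\beta^4)$ operations in the prime field and $O(mr\beta^2)$ comparisons of exponents. In characteristic zero a canonical one can be computed within the same bounds.
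\end{theorem}
\proof
We work over the prime field. Suppose that we have bases of all $M_q(P)$ with $q\leq p<s$, and the matrices of $d$ on them. List the elements $P\vee Q_j$ with $b_p(P)\neq0$ and $j\in[m]$. There are at most $mb_p$ of them, and by Lemma \ref{join} we have $M_{p+1}(Q)=0$ for every $Q$ outside the list. Sort the list lexicographically by exponent vectors, an order that refines divisibility, and delete repetitions.

Treat the elements $Q$ of the list in this order. With $O(r\beta)$ comparisons, select the basis vectors already constructed whose degrees divide $Q$. Then $Z_p(Q)$ is the kernel of a known matrix, and by \eqref{bound} $B_p(Q)$ is the image of another. Both matrices have at most $\beta$ rows and columns. Gaussian elimination gives a basis of a complement $N_p(Q)$ in $O(\beta^3)$ operations. For $a_Q$ take any $e_j$ with $j\in A(Q)$. All the lists together have at most $m\beta$ entries. Since $m=b_1\leq\beta$, the cost of sorting is also within the stated bounds.

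In characteristic zero, take $a_Q=|A(Q)|^{-1}\sum_{j\in A(Q)}e_j$, and construct a positive definite rational form on $M$ along with $M$. Let $1\in M_0$ have length one. Given the form on $M_p$, let $N_p(Q)$ be the orthogonal complement of $B_p(Q)$ in $Z_p(Q)$. Give $M_{p+1}(Q)$ the form of $N_p(Q)$, and declare these summands mutually orthogonal. By induction on $p$, an isomorphism of lattices induces an isometry of the complexes $M$ that commutes with $\iota$. So $\iota M$ is canonical. The orthogonal complement and its Gram matrix cost $O(\beta^3)$ operations for each $Q$.
\qed

In a fixed positive characteristic this is a polynomial bound on the running time. In characteristic zero we count arithmetic operations, and we make no claim about the size of the numbers.

\medskip
{\bf Example 5.1.} Let $Q_m=x_1\cdots x_{m-1}$ and $Q_j=w_jQ_m/x_j$ for $j<m$, where the $w_j$ are further variables. One can take $M$ spanned by $1$, the $e_j$ and the $e_me_j$, so the Betti numbers add up to $2m$. On the other hand $|D|=2^{m-1}+m$. Thus no construction that visits all of $D$ satisfies a bound as in Theorem \ref{fast}.

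\medskip
We now make the choices canonical in positive characteristic. Like Tchernev \cite{Tc}, we average as in Maschke's theorem. The point is to average over a set whose cardinality has only small prime factors.

\begin{lemma}\label{aut}
Every prime divisor $\ell$ of $|\Aut D|$ satisfies $\ell\leq\min(m,r)$.
\end{lemma}
\proof
The group acts faithfully on the atoms, so $\ell\leq m$. Let $P_{i,c}$ be the largest element of $D$ in which $Y_i$ has exponent at most $c$. For fixed $i$ these elements form a chain. An element $Q=\prod Y_i^{c_i}$ of $D$ is the meet of the $P_{i,c_i}$. So these $r$ chains cover the meet-irreducible elements of $D$.

Every element is a meet of meet-irreducibles, so an automorphism of order $\ell$ moves one of them. Its orbit is an antichain of $\ell$ meet-irreducibles, whence $\ell\leq r$.
\qed

\begin{theorem}\label{average}
There is a canonical minimal resolution $\tilde M\subset\tilde K$, with $M$ defined over the prime field, for all $\A$ such that $|\Aut D|$ is invertible in $k$. In particular this holds whenever $\chr k>\min(m,r)$.
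\end{theorem}
\proof
Regard a permutation $\omega$ of $[m]$ as an ordering of the generators. Encode the family $\{\omega A(Q)\mid Q\in D\}$ by the integer
$$c(\omega)=\sum_{Q\in D}2^{c(\omega,Q)},\qquad c(\omega,Q)=\sum_{j\in A(Q)}2^{\omega(j)}.$$
Let $\Omega$ be the set of orderings with the least code. We have $c(\omega)=c(\omega')$ exactly when $\omega^{-1}\omega'$ preserves the family $\{A(Q)\}$, that is, comes from an automorphism of $D$. So $|\Omega|=|\Aut D|$. An isomorphism $D\to D'$ carries $\Omega$ onto $\Omega'$.

Let $a_Q$ be the average over $\omega\in\Omega$ of the $e_j$ with $j$ the first element of $A(Q)$ in the ordering $\omega$.

Suppose that $M_p$ is constructed. The construction can be continued in some way, so $\iota$ is injective on $M_p$ by Lemma \ref{cones}. Put $B=\iota B_p(Q)\subset K_p$. Each $\omega$ orders the $p$-subsets of $[m]$ lexicographically. Those $e_\sigma$ that are not leading terms of elements of $B$ span a complement of $B$. Let $\pi_\omega:K_p\to B$ be the projection along this complement. The average $\pi$ of the $\pi_\omega$ over $\Omega$ is again a projection onto $B$. Hence
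$$N_p(Q)=\{z\in Z_p(Q)\mid\pi\iota z=0\}$$
is a complement of $B_p(Q)$ in $Z_p(Q)$.

By induction on $p$, these choices commute with isomorphisms of lattices. Now apply Lemmas \ref{cones} and \ref{aut}.
\qed

\section{Betti numbers}

The Taylor resolution gives $b_p\leq\binom mp$. The operators $h_j$ give much more. Let $m\geq2$, and let $z_p=b_p-b_{p-1}+\cdots\pm b_0$ be the rank of the differential $\tilde M_{p+1}\to\tilde M_p$. The corresponding rank in $\tilde K$ is $\binom{m-1}p$.

\begin{theorem}\label{simplex}
The ratios $z_p/\binom{m-1}p$ do not increase with $p$; that is,
\begin{equation}\label{lym}
p\,z_p\leq(m-p)\,z_{p-1}\qquad(1\leq p\leq m).
\end{equation}
Consider all monomial ideals over $k$ with $m$ minimal generators, in any number of variables. The convex hull of their vectors $(b_0,\ldots,b_m)$ is the simplex with vertices
$$v_q=\Bigl(\tbinom m0,\tbinom m1,\ldots,\tbinom m{q-1},\tbinom{m-1}{q-1},0,\ldots,0\Bigr),\qquad2\leq q\leq m.$$
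\end{theorem}
\proof
Let $M$ be as in section 5 and let $Z_p$ be its space of $p$-cycles. Since $M$ is exact, $\dim Z_p=z_p$. Let $\pi_j$ be the projection of $M$ onto the sum of the $M(Q)$ with $j\in A(Q)$. Its kernel $M^j$, the sum of the other $M(Q)$, is a subcomplex. Put $z_p^j=\dim(Z_p\cap M^j)$.

We first show that {\it $\pi_jM$ contains no nonzero cycle}. Let $z=\sum z_P$, with $z_P\in M(P)$, be such a cycle, and let $Q$ be maximal with $z_Q\neq0$. If $z_P\neq0$ then $Q_j\leq P$, so $h_jz_P\in M(\leq P)$ and $dh_jz_P\in M(<P)$. Thus $z=dh_jz$ has zero $Q$-component, a contradiction.

For $z\in Z_p$ the element $d\pi_jz=-d(z-\pi_jz)$ is a cycle of $M^j$. By what we just proved, it vanishes only if $\pi_jz=0$. Hence
\begin{equation}\label{upper}
z_p-z_p^j\leq z_{p-1}^j.
\end{equation}

Fix $i\in[m]$, and fix a basis of $M_p$ that is a union of bases of the $M_p(Q)$. The projection $1-\pi_i$ is injective on $Z_p$. So we can select $z_p$ basis vectors in $M^i$ whose coordinate functions are linearly independent on $Z_p$. If a selected vector lies in $M_p(Q)$, then $i\notin A(Q)$. Also $|A(Q)|\geq p$, because $M_p(Q)$ embeds in $K_p(\leq Q)$. The rank $z_p-z_p^j$ of $\pi_j$ on $Z_p$ is at least the number of selected vectors with $j\in A(Q)$. Summing over $j$ gives
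\begin{equation}\label{lower}
\sum_{j\neq i}(z_p-z_p^j)\geq p\,z_p.
\end{equation}
Using \eqref{lower}, then \eqref{upper}, and then \eqref{lower} for $p-1$, we obtain
$$p\,z_p\leq\sum_{j\neq i}z_{p-1}^j\leq(m-1)z_{p-1}-(p-1)z_{p-1}.$$
This is \eqref{lym}.

We have $z_m=0$, and in the coordinates $\lambda_p=z_p/\binom{m-1}p$ every Betti vector satisfies
$$1=\lambda_0=\lambda_1\geq\lambda_2\geq\cdots\geq\lambda_{m-1}\geq0.$$
These conditions define a simplex, and since $b_p=z_p+z_{p-1}$ its vertices are the $v_q$.

To realize $v_q$, take a variable $x_\tau$ for each $(q-1)$-subset $\tau$ of $[m]$, and put $Q_j=\prod_{\tau\not\ni j}x_\tau$. Then $Q_\sigma=\prod_{\tau\not\supset\sigma}x_\tau$. So $A(\sigma)=\sigma$ for $|\sigma|<q$, and $A(\sigma)=[m]$ otherwise. Thus $d_0=0$ on $K_p$ for $p\leq q$, and $d_0=d$ for $p>q$. The homology of $(K,d_0)$ has dimension vector $v_q$.
\qed

\begin{remark}\rm
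For $f$-vectors of simplicial complexes the analogous convex hull was determined by Kozlov \cite{Ko}. Katth\"an \cite[Theorem 4.1]{Ka} showed that if the minimal resolution of a squarefree monomial ideal is a multigraded DG algebra, then its Betti vector is the $f$-vector of a cone. This implies \eqref{lym} for such ideals. In general a Betti vector need not be an $f$-vector \cite[Example 4.3]{Ka}.
\end{remark}

\section{Examples of ideals without invariant minimal resolution}

In this section $\chr k=\ell>0$. We first show that the bound in Theorem \ref{average} is exact.

\begin{theorem}\label{sharp}
For $m,n\geq3$ the following are equivalent.

(i) For every ideal generated by at most $m$ monomials in $n$ variables, the Taylor resolution contains a graded minimal resolution stable under all permutations of the variables that preserve the ideal.

(ii) $\ell>\min(m,n)$.
\end{theorem}
\proof
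Theorem \ref{average} shows that (ii) implies (i). For the converse, let $\tilde M\subset\tilde K$ be a stable minimal resolution. The map $\tilde M\otimes_Sk\to(K,d_0)$ is a quasi-isomorphism from a complex with zero differential. Its image is therefore a stable graded complement of the $d_0$-boundaries in the $d_0$-cycles. It suffices to find an ideal with $\max(\ell,3)$ generators and as many variables that has no such complement.

For odd $\ell$ take $Q_j=x_1\cdots x_\ell/x_j$, and let $G=\mathbb Z/\ell$ permute the variables cyclically. All of $K_2$ consists of $d_0$-cycles, and the boundaries $dK_3$ have codimension $\ell-1$. The group permutes the 2-subsets freely, so $K_2$ is a free $kG$-module. As $kG$ is local, every direct summand of $K_2$ is free. So none has dimension $\ell-1$.

For $\ell=2$ take $\A=\{xz,yz,x^2y^2\}$. In homological degree 2 and internal degree 5 the cycles have the basis $e_1e_3,e_2e_3$. The transposition of $x$ and $y$ interchanges these two vectors. The only stable line is spanned by their sum, and it is the line of boundaries.
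\qed

For $\ell\geq7$ nothing is gained by leaving the Taylor complex. Let a group $G$ permute the variables of a positively multigraded polynomial ring $S$, and let it act compatibly on a multigraded module $N$. Call a multigraded free resolution $\mathbf F$ of $N$ {\it invariant} if the action lifts to an action on $\mathbf F$ by chain maps, compatible with the actions on $S$ and on the multidegrees. If $\Lambda$ is the Koszul complex of the variables, we then have equivariant quasi-isomorphisms
\begin{equation}\label{zigzag}
\Lambda\otimes_SN\longleftarrow\Lambda\otimes_S\mathbf F\longrightarrow k\otimes_S\mathbf F.
\end{equation}
Call a complex of $kG$-modules {\it formal} if it is connected by quasi-isomorphisms to one with zero differential. If $N$ has an invariant minimal resolution, then $\Lambda\otimes_SN$ is formal in every multidegree fixed by $G$.

\begin{lemma}\label{tate}
Let $G=\mathbb Z/\ell$, and let $C$ be a finite complex of finite-dimensional $kG$-modules. Suppose that all terms of $C$ are free, except possibly one of dimension 1. If two homology modules of $C$ have dimensions strictly between $0$ and $\ell$, then $C$ is not formal.
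\end{lemma}
\proof
Tate hypercohomology is invariant under quasi-isomorphisms, has long exact sequences, and vanishes on free modules (see \cite[Chapters VI, VII]{Br}). Since $\dim\hat H^i(G,k)=1$ for all $i$, we get $\dim\hat H^0(G,C)\leq1$. If $C$ were formal, this space would be $\bigoplus_p\hat H^p(G,H_p(C))$. A nonfree module over $kG\simeq k[\xi]/(\xi^\ell)$ has a Jordan block of size less than $\ell$, so it has nonzero Tate cohomology in every degree. The sum would then have dimension at least 2.
\qed

\begin{proposition}\label{torus}
For $\ell\geq7$ there are a monomial ideal in $\ell$ variables and a monomial ideal with $\ell$ generators, both stable under $G=\mathbb Z/\ell$, that have no invariant minimal resolution.
\end{proposition}
\proof
Let $\Delta$ be the complex on $\mathbb Z/\ell$ with facets $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$. It is a torus. Indeed, triangulate the plane with vertices $\mathbb Z^2$ and edge vectors $(1,0),(0,1),(1,1)$. Since $0,\pm1,\pm2,\pm3$ are distinct modulo $\ell$, the quotient by the kernel of $(a,b)\mapsto a+2b\bmod\ell$ is $\Delta$. The augmented chain complex $C$ of $\Delta$ thus has homology of dimensions 2 and 1. The group acts freely on nonempty proper subsets of $\mathbb Z/\ell$, so $C$ is not formal by Lemma \ref{tate}.

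Let $I$ be generated by the monomials $\prod_{i\notin\tau}x_i$, where $\tau$ runs over the facets. The component of $\Lambda\otimes_SI$ in multidegree $(1,\ldots,1)$ is $C$. This is the first example.

For the second, take a variable $x_\tau$ for each facet and put $Q_i=\prod_{\tau\not\ni i}x_\tau$ (cf. the nearly Scarf ideals of \cite{PV}). Let $Q$ be the product of all the variables. Then $Q_\sigma=Q$ exactly when $\sigma\notin\Delta$, so $(K(Q),d_0)=K/C$. Since $K$ is exact, $K/C$ has homology of dimensions 2 and 1. Its terms are free except for $K_\ell$, so it is not formal. By \eqref{zigzag} for $\mathbf F=\tilde K$, neither is the component of $\Lambda\otimes_SS/I$ in multidegree $Q$.
\qed

For $\ell=2,3,5$ we do not determine the exact bound for resolutions that are not embedded in $\tilde K$.

Our last example is modelled on the monomial example of \cite{Tc}. It shows that for toric rings, too, a transcendental extension cannot always be avoided, as was conjectured there. A toric ring is resolved over the polynomial ring on the minimal generators of its semigroup.

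\begin{proposition}\label{toric}
Let $T$ be the toric ring generated by the Laurent monomials
$$u,\quad v=w/u,\quad x_i,\quad y_i=w/(x_ix_{i+1})\qquad(i\in\mathbb Z/2\ell)$$
in independent variables $u,w,x_i$. Then $T$ has no minimal resolution invariant under the automorphisms of its semigroup. If $k$ is algebraic over $\mathbb F_\ell$, this remains true when the automorphisms are allowed to act on $k$.
\end{proposition}
\proof
The semigroup is positively graded by $\deg u=\deg x_i=1$ and $\deg w=3$. Comparing exponents of $w$ shows that the listed generators are minimal, and that the only factorizations of $w$ are $uv$ and the $x_ix_{i+1}y_i$.

The component of $\Lambda\otimes_ST$ in multidegree $w$ is the augmented chain complex $C$ of the simplicial complex whose faces are the sets of generators with product dividing $w$ in the semigroup. This complex is the disjoint union of the edge $\{u,v\}$ and a ring $\Gamma$ of $2\ell$ triangles, which is homotopy equivalent to a circle.

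The rotation $g:i\mapsto i+2$ has order $\ell$. It fixes $u$ and $v$, and it permutes the nonempty faces of $\Gamma$ freely. The augmented chain complex of the edge is an exact subcomplex of $C$. The quotient is the unaugmented chain complex of $\Gamma$, which has free terms and two homology modules of dimension 1. By Lemma \ref{tate}, $C$ is not formal, and the first assertion follows.

The dihedral group of the $2\ell$-gon acts on the semigroup, and $g$ is a commutator in it. The automorphism group of an algebraic extension of $\mathbb F_\ell$ is abelian. Hence $g$ acts trivially on such a field, and the same argument applies.
\qed

\end{document}
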